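\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rdd}{\mathbb{R}^{2d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Fs}{\mathcal{F}_{\sigma}}
\newcommand{\Fw}{\mathcal{F}_{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tr}{\operatorname{tr}}

\title[Fourier restriction beyond compact support]{Fourier restriction for Schatten class operators beyond compact support}
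\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luef and Samuelsen proved that, for a compactly supported measure $\mu$ on $\Rdd$, Fourier restriction from $L^p$ to $L^q(\mu)$ is equivalent to Fourier-Wigner restriction from the Schatten class $\cS^p$ to $L^q(\mu)$. We show that the equivalence holds for all Radon measures if and only if $p'\le\max\{q,2\}$. For all other exponents we find the exact growth of the equivalence constant with the size of the support. The two implications behave differently: for $p,q\le2$, the classical estimate always implies the operator estimate if and only if $p'$ is an even integer or infinite. We also obtain the sharp comparison between the Schatten norm of a Weyl operator and the $L^p$-norm of its band-limited symbol.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The Fourier restriction problem asks for which measures $\mu$ and which exponents the Fourier transform maps $L^p$ into $L^q(\mu)$. The model case is the sphere, for which the theorem of Tomas and Stein \cite{Tomas} settles $q=2$. Several other important examples are not compact, among them the paraboloid and the cone behind the Strichartz estimates \cite{Strichartz}.

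An operator version of the problem has been studied by Hong, Lai and Wang \cite{HLW}, by Mishra and Vemuri \cite{MV1}, and by Luef and Samuelsen \cite{LS}. Write $e(t)=e^{2\pi it}$, let $\sigma((x,\xi),(y,\eta))=y\cdot\xi-x\cdot\eta$ be the symplectic form on $\Rdd$, and let
\[
\rho(x,\xi)g(t)=e^{-\pi ix\cdot\xi}e(t\cdot\xi)g(t-x)
\]
be the Schr\"odinger representation on $L^2(\R^d)$. The symplectic Fourier transform of a function and the Fourier-Wigner transform of an operator are
\[
\Fs F(\zeta)=\int_{\Rdd}F(z)e(-\sigma(\zeta,z))\,dz,\qquad \Fw T(\zeta)=\tr(\rho(\zeta)^*T).
\]
Given $1\le p,q\le\infty$ and a positive Radon measure $\mu$ on $\Rdd$, let $C_\sigma(\mu)$ and $C_W(\mu)$ be the best constants in $[0,\infty]$ such that
\[
\|\Fs F\|_{L^q(\mu)}\le C_\sigma(\mu)\|F\|_{L^p},\qquad
\|\Fw T\|_{L^q(\mu)}\le C_W(\mu)\|T\|_{\cS^p}
\]
for all Schwartz functions $F$ and all trace class operators $T$.

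The main theorem of Luef and Samuelsen \cite[Thm.~1.1]{LS} says that, when $\mu$ has compact support, one of these constants is finite exactly when the other is. If the support lies in a ball of radius $R\ge1$, their proof bounds the ratio of the constants by $e^{\pi R^2/2}$. M\"uller \cite{Muller} lowered this to $O(R^{(5d+2)|1-2/p|})$. The best bound we know of is $O(R^{(2d+1+\varepsilon)|1-2/p|})$, due to Liu \cite{Liu}. Both authors compare the norm of a single Weyl operator with the norm of its symbol, and both give examples in which this comparison loses a power of $R$. Such examples do not by themselves separate $C_\sigma$ from $C_W$, since the two estimates may have different extremizers.

We determine when compact support can be dropped, and what it costs otherwise. For $k\in\Z^{2d}$ put $Q_k=k+[0,1)^{2d}$, and let $N(\mu)\le\infty$ be the number of $k$ with $\mu(Q_k)>0$. Set
\[
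\gamma=\gamma(p,q)=\max\Big\{0,\ \frac1{\max\{q,2\}}-\frac1{p'}\Big\}.
\]
The constants implied by $\lesssim$ and $\simeq$ depend only on $d$ and on the exponents. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $1\le p,q\le\infty$. Every non-zero Radon measure $\mu$ on $\Rdd$ satisfies
\begin{equation}\label{eq:main}
C_W(\mu)\lesssim N(\mu)^\gamma\, C_\sigma(\mu),\qquad C_\sigma(\mu)\lesssim N(\mu)^\gamma\, C_W(\mu),
\end{equation}
where $\infty^0=1$. Moreover, the following statements are equivalent:
\begin{enumerate}[i)]
\item For every Radon measure $\mu$, we have $C_\sigma(\mu)<\infty$ if and only if $C_W(\mu)<\infty$.
\item $\gamma=0$, that is, $p'\le\max\{q,2\}$.
\end{enumerate}
\end{theorem}

For $p>2$ both constants are infinite unless $\mu=0$. For $p\le2$ we measure the two implications separately by
\[
\mathbf A(R)=\sup_\mu\frac{C_W(\mu)}{C_\sigma(\mu)},\qquad \mathbf B(R)=\sup_\mu\frac{C_\sigma(\mu)}{C_W(\mu)},
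\]
where $\mu$ runs over the measures supported in a ball of radius $R$ with $0<C_\sigma(\mu)<\infty$. Theorem \ref{thm:main} bounds both by a multiple of $R^{2d\gamma}\le R^{d|1-2/p|}$. The next theorem shows that $R^{2d\gamma}$ is the exact order of the equivalence constant $\max\{\mathbf A,\mathbf B\}$. It also shows that $\mathbf A$ depends on the arithmetic of $p'$.

\begin{theorem}\label{thm:sharp}
Let $1\le p\le2$, $1\le q\le\infty$ and $R\ge1$.
\begin{enumerate}[a)]
\item We have $\mathbf B(R)\simeq R^{2d\gamma}$.
\item If $p'$ is an even integer or $\infty$, then $C_W(\mu)\le C_\sigma(\mu)$ for every Radon measure $\mu$.
\item For all other $p$, and $q\le2$, we have $\mathbf A(R)\simeq R^{2d\gamma}=R^{d(2/p-1)}$.
\end{enumerate}
\end{theorem}

Part b) transfers, for instance, the Strichartz estimate for the full cone in $\R^4$ to $\cS^{4/3}$ with the same constant. By part c), for $q\le2$ the growth exponent of $\mathbf A$ is discontinuous at each even $p'\ge4$. It is zero there, while at nearby exponents it is as large as \eqref{eq:main} allows.

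\begin{corollary}\label{cor:parity}
Let $1\le p,q\le2$. The implication $C_\sigma(\mu)<\infty\Rightarrow C_W(\mu)<\infty$ holds for all Radon measures on $\Rdd$ if and only if $p'$ is an even integer or $\infty$.
\end{corollary}

Even integers enter as they do in the majorant problem of Hardy and Littlewood \cite{HL}. The proof of b) combines their argument with the domination of twisted convolution by ordinary convolution, as Klein and Russo \cite{KR} did for the Hausdorff-Young inequality. Most of the work goes into c). Its starting point is the sign change of the binomial coefficients, amplified by taking products. This is also the source of the counterexamples to the majorant property \cite{Bachelis,Boas,GR,MS}. Here we use it to make weighted characters imitate an arbitrary finite family of random variables, which is what gives the sharp exponent.

One case of the one-sided problem is left open. When $p'$ is finite and not even, and $2<q<p'$, we prove $\mathbf A(R)\lesssim R^{2d\gamma}$ but do not determine the order of $\mathbf A(R)$.

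Finally, we settle the comparison problem for a single operator. Let $L_a$ be the Weyl quantization of $a$. If $\Fs a$ has compact support, then $L_a\in\cS^p$ exactly when $a\in L^p$. This is \cite[Thm.~1.4]{LS} for measures, and was extended to distributions in \cite{MV2,Muller,Samuelsen}. Liu \cite[Thms.~1.1 and 1.2]{Liu} gave upper and lower bounds for the growth of the constants. We close the gap between them.

\begin{theorem}\label{thm:weyl}
Let $\Fs a$ be a distribution supported in a ball of radius $R\ge1$, and put $\vartheta=d|1-2/p|$. Then
\begin{align*}
R^{-\vartheta}\|a\|_{L^p}&\lesssim\|L_a\|_{\cS^p}\lesssim R^{2\vartheta}\|a\|_{L^p}, && 1\le p\le2,\\
R^{-2\vartheta}\|a\|_{L^p}&\lesssim\|L_a\|_{\cS^p}\lesssim R^{\vartheta}\|a\|_{L^p}, && 2\le p\le\infty.
\end{align*}
Each of the four bounds is attained up to a constant factor.
\end{theorem}

\section{Background}\label{sec:background}

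\subsection{Weyl quantization}
The facts in this subsection can be found in \cite{Folland}. The transform $\Fs$ is its own inverse, and
\begin{equation}\label{eq:ccr}
\rho(z)\rho(w)=e^{\pi i\sigma(z,w)}\rho(z+w),\qquad \rho(w)^*\rho(z)\rho(w)=e(-\sigma(w,z))\rho(z).
\end{equation}
For a complex measure $u$ we put $\rho(u)=\int\rho(z)\,du(z)$. This extends to tempered distributions, and $L_a=\rho(\Fs a)$. For a Schwartz function $u$, the operator $\rho(u)$ is of trace class and has kernel
\begin{equation}\label{eq:kernel}
(t,y)\mapsto\int_{\R^d}u(t-y,\xi)e^{\pi i(t+y)\cdot\xi}\,d\xi.
\end{equation}
In terms of the cross-Wigner distribution we have $\langle L_af,g\rangle=\int a\,W(f,g)$. In particular, $\|L_a\|\le2^d\|a\|_{L^1}$.

For $k\in\Rdd$, let $u^k$ be the translate by $-k$ of $e^{-\pi i\sigma(k,\cdot)}u$. By \eqref{eq:ccr},
\begin{equation}\label{eq:shift}
\rho(u^k)=\rho(-k)\rho(u),\qquad |\Fs u^k(\zeta)|=|\Fs u(\zeta+k/2)|.
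\end{equation}

\subsection{Schatten class operators}
We write $|T|=(T^*T)^{1/2}$ and $\|T\|_{\cS^r}=(\tr|T|^r)^{1/r}$, and $\cS^\infty$ denotes the bounded operators. These spaces obey the same rules of duality and complex interpolation as the spaces $\ell^r$, see \cite{Simon}. For a finite family of operators, $\|(\sum_k|T_k|^2)^{1/2}\|_{\cS^r}$ is the Schatten norm of the column operator $f\mapsto(T_kf)_k$. Hence these norms interpolate too.

\subsection{Quantum harmonic analysis}
Let $A\in\cS^1$ and $Pf(t)=f(-t)$. Werner's convolutions \cite{Werner} are
\[
F\star A=\int F(z)\rho(z)A\rho(z)^*\,dz,\qquad T\star A(z)=\tr\big(T\rho(z)PAP\rho(z)^*\big).
\]
For $1\le r\le\infty$ they satisfy
\begin{equation}\label{eq:young}
\|F\star A\|_{\cS^r}\le\|A\|_{\cS^1}\|F\|_{L^r},\qquad \|T\star A\|_{L^r}\le\|A\|_{\cS^1}\|T\|_{\cS^r}.
\end{equation}
If $\phi$ is a Schwartz function, then
\begin{equation}\label{eq:conv}
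\Fs u\star\rho(\phi)=\rho(\phi u),\qquad \rho(u)\star\rho(\phi)=\Fs(\phi u),
\end{equation}
whenever $\Fs u$, respectively $\rho(u)$, is bounded; see \cite{Werner} and \cite[Lem.~3.4]{Muller}. The transform $\Fw$ is unitary from $\cS^2$ onto $L^2(\Rdd)$, with inverse $\rho$. It satisfies the Hausdorff-Young inequality $\|\Fw T\|_{L^{p'}}\le\|T\|_{\cS^p}$ for $1\le p\le2$.

\subsection{Restriction constants}
The two extension operators are $\E_\sigma G=\Fs(G\mu)$ and $\E_WG=\rho(G\mu)$. By duality, as in \cite[Sec.~3]{LS}, $C_\sigma$ and $C_W$ are the best constants in
\[
\|\E_\sigma G\|_{L^{p'}}\le C_\sigma\|G\|_{L^{q'}(\mu)},\qquad \|\E_WG\|_{\cS^{p'}}\le C_W\|G\|_{L^{q'}(\mu)},
\]
where $G$ runs over the bounded Borel functions of compact support. Both constants increase with $\mu$. Both are unchanged when $\mu$ is translated, as one sees by modulating $F$ and by multiplying $T$ by some $\rho(z)$.

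\begin{lemma}\label{lem:glue}
Let $p\le2$ and $q<\infty$. If $\mathbf A$ is unbounded, there is a Radon measure with $C_\sigma<\infty=C_W$. If $\mathbf B$ is unbounded, there is one with $C_W<\infty=C_\sigma$.
\end{lemma}

\begin{proof}
Multiplying a measure by $t$ multiplies both constants by $t^{1/q}$. In the first case we can therefore find compactly supported $\mu_n$ with $C_\sigma(\mu_n)=2^{-n}$ and $C_W(\mu_n)\ge n$. Translate them so that their supports tend to infinity. Then $\mu=\sum\mu_n$ is a Radon measure, $C_\sigma(\mu)\le\sum 2^{-n}$, and $C_W(\mu)\ge n$ for every $n$. The second case is the same.
\end{proof}

\section{Fourier restriction without compact support}\label{sec:upper}

In this section we prove Theorem \ref{thm:main} and the first two parts of Theorem \ref{thm:sharp}. On one cube we pass between functions and operators by convolving with a fixed trace class operator, as in \cite{LS,Muller,Samuelsen}. We need this argument for square functions. Throughout the section, $\phi\in C_c^\infty(\Rdd)$ is fixed and equals $1$ near $[0,1]^{2d}$.

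\begin{lemma}\label{lem:local}
Let $2\le r\le\infty$, and let $(u_k)$ be a finite family of complex measures on $[0,1]^{2d}$. Then
\[
\Big\|\Big(\sum_k|\rho(u_k)|^2\Big)^{1/2}\Big\|_{\cS^r}\simeq\Big\|\Big(\sum_k|\Fs u_k|^2\Big)^{1/2}\Big\|_{L^r}.
\]
For a single measure this holds for all $1\le r\le\infty$.
\end{lemma}

\begin{proof}
Put $A=\rho(\phi)$. By \eqref{eq:conv}, convolution with $A$ interchanges $\Fs u_k$ and $\rho(u_k)$. So \eqref{eq:young} proves the last claim.

It remains to show that the maps $(F_k)\mapsto(F_k\star A)$ and $(T_k)\mapsto(T_k\star A)$ have norm at most $\|A\|_{\cS^1}$ for the square function norms. For $r=2$ this follows from \eqref{eq:young}. For $r=\infty$, the singular value decomposition lets us assume that $A=\langle\cdot,\varphi\rangle\psi$ with unit vectors $\varphi,\psi$. The Cauchy-Schwarz inequality and Moyal's identity $\int|\langle f,\rho(z)\varphi\rangle|^2dz=\|f\|^2$ give
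\begin{align*}
\sum_k|\langle(F_k\star A)f,g_k\rangle|
&\le\int\sum_k|F_k(z)|\,|\langle f,\rho(z)\varphi\rangle|\,|\langle\rho(z)\psi,g_k\rangle|\,dz\\
&\le\Big\|\sum_k|F_k|^2\Big\|_{L^\infty}^{1/2}\|f\|\Big(\sum_k\|g_k\|^2\Big)^{1/2}.
\end{align*}
In the other direction,
\[
\sum_k|T_k\star A(z)|^2\le\sum_k\|T_k\rho(z)P\psi\|^2\le\Big\|\sum_k|T_k|^2\Big\|_{\cS^\infty}.
\]
Interpolation completes the proof.
\end{proof}

The next lemma sums the cubes. For functions it is a standard consequence of orthogonality; compare \cite[Lem.~6.1]{TVV}.

\begin{lemma}\label{lem:sum}
Let $2\le r\le\infty$, and let $u_k$ be a complex measure on $Q_k$ for each $k$ in a set of $N<\infty$ indices. Then $X_k=\rho(u_k)$ satisfies
\[
\Big\|\sum_kX_k\Big\|_{\cS^r}\lesssim\Big(\sum_k\|X_k\|_{\cS^r}^{r'}\Big)^{1/r'},\qquad
\Big\|\sum_kX_k\Big\|_{\cS^r}\lesssim N^{\frac12-\frac1r}\Big\|\Big(\sum_k|X_k|^2\Big)^{1/2}\Big\|_{\cS^r}.
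\]
The same inequalities hold in $L^r$ for the functions $\Fs u_k$.
\end{lemma}

\begin{proof}
For arbitrary bounded operators $T_k$, put
\[
\mathcal U(T_k)_k=\int\Fs\phi(w)\,\rho(w)\Big(\sum_ke(-\sigma(w,k))T_k\Big)\rho(w)^*\,dw.
\]
If $T_k=\rho(v_k)$, then \eqref{eq:ccr} shows that this operator is $\rho(\sum_k\phi(\cdot-k)v_k)$. Thus $\mathcal U(X_k)_k=\sum X_k$. The translates of $\phi$ have bounded overlap, so $\|\mathcal U(T_k)_k\|_{\cS^2}^2\lesssim\sum\|T_k\|_{\cS^2}^2$. The operator norm of the sum inside the integral is at most $\sum\|T_k\|$, and also at most $N^{1/2}\|\sum|T_k|^2\|^{1/2}$. Both inequalities follow by interpolation. For functions, replace conjugation by $\rho(w)$ with translation by $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Theorem \ref{thm:sharp} a)]
Put $r=p'$ and $N=N(\mu)$. Let $G$ be bounded with compact support. Set
\[
G_k=G1_{Q_k},\qquad \widetilde G_k=e^{-\pi i\sigma(k,\cdot)}G_k,\qquad \widetilde G=\sum_k\widetilde G_k.
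\]
The map $G\mapsto\widetilde G$ is a bijection which preserves absolute values. Apply Lemma \ref{lem:local} to the measures $(G_k\mu)^k$ and use \eqref{eq:shift}. This gives
\begin{equation}\label{eq:one}
\|\E_WG_k\|_{\cS^r}\simeq\|\E_\sigma\widetilde G_k\|_{L^r},
\end{equation}
and, if $r\ge2$,
\begin{equation}\label{eq:square}
\Big\|\Big(\sum_k|\E_WG_k|^2\Big)^{1/2}\Big\|_{\cS^r}\simeq\Big\|\Big(\sum_k|\E_\sigma\widetilde G_k|^2\Big)^{1/2}\Big\|_{L^r}.
\end{equation}

Suppose first that $p>2$, and choose $k$ with $\mu(Q_k)>0$. The functions $F_t=\Fs(\phi(\cdot-k)e^{\pi it|\cdot|^2})$ have constant $L^2$-norm, and $\|F_t\|_{L^\infty}=O(t^{-d})$. Hence $\|F_t\|_{L^p}\to0$ as $t\to\infty$, while $|\Fs F_t|=1$ on $Q_k$. So $C_\sigma(\mu|_{Q_k})=\infty$, and $C_W(\mu|_{Q_k})=\infty$ by \eqref{eq:one}.

Now let $p\le2$. The first inequality of Lemma \ref{lem:sum}, \eqref{eq:one} and H\"older's inequality give
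\[
\|\E_WG\|_{\cS^r}\lesssim C_\sigma\Big(\sum_k\|G_k\|_{L^{q'}(\mu)}^p\Big)^{1/p}\le N^{\max\{0,\frac1q-\frac1r\}}C_\sigma\|G\|_{L^{q'}(\mu)}.
\]
This is the first bound in \eqref{eq:main} when $q\ge2$. For $q<2$, take independent random signs and note that
\[
\sum_k|\E_\sigma\widetilde G_k|^2=\Ex\Big|\E_\sigma\Big(\sum_k\pm\widetilde G_k\Big)\Big|^2.
\]
By the triangle inequality in $L^{r/2}$, the right side of \eqref{eq:square} is at most $C_\sigma\|G\|_{L^{q'}(\mu)}$. The second inequality of Lemma \ref{lem:sum} then gives $C_W\lesssim N^{1/2-1/r}C_\sigma$. Every step remains valid when functions and operators are interchanged. This proves \eqref{eq:main}, and with it the implication ii)$\Rightarrow$i).

By \eqref{eq:main} we have $1\lesssim\mathbf B(R)\lesssim R^{2d\gamma}$. Suppose that $\gamma>0$, so that $q_0=\max\{q,2\}<p'$. Let $\mu$ be Lebesgue measure on $B(0,R)$. By scaling, $C_\sigma(\mu)\simeq R^{2d(1/q-1/p')}$. Since $p\le q_0'\le2$, the inequalities of H\"older and Hausdorff-Young give
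\[
\|\Fw T\|_{L^q(\mu)}\lesssim R^{2d(\frac1q-\frac1{q_0})}\|T\|_{\cS^{q_0'}}\le R^{2d(\frac1q-\frac1{q_0})}\|T\|_{\cS^p}.
\]
Therefore $\mathbf B(R)\gtrsim R^{2d\gamma}$. This proves Theorem \ref{thm:sharp} a), and Lemma \ref{lem:glue} shows that i) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} b)]
It suffices to show that $\|\E_WG\|_{\cS^{p'}}\le\|\E_\sigma|G|\|_{L^{p'}}$. For $p'=\infty$ we have $\|\E_WG\|\le\int|G|\,d\mu=\E_\sigma|G|(0)$.

Let $p'=2m$, $u=G\mu$ and $X=\rho(u)$. Then $X^*=\rho(u^*)$, where $u^*(E)=\overline{u(-E)}$. By \eqref{eq:ccr}, the alternating product $XX^*X\cdots$ with $m$ factors equals $\rho(v)$ for a measure $v$ with
\[
|v|\le\nu:=|u|*|u^*|*|u|*\cdots\qquad(m\text{ factors}).
\]
We have $|\Fs\nu|=|\E_\sigma|G||^m$, and we may assume that this function is in $L^2$. Then $\nu$ and $v$ have densities in $L^2$, and
\[
\|X\|_{\cS^{2m}}^m=\|v\|_{L^2}\le\|\nu\|_{L^2}=\|\E_\sigma|G|\|_{L^{2m}}^m.\qedhere
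\]
\end{proof}

\section{Exponents that are not even integers}\label{sec:noneven}

In this section $r=p'\in(2,\infty)$ is not an even integer. We write $\T=\R/\Z$, and $|\cdot|$ for the norm of a finite-dimensional Hilbert space. Compact groups carry their Haar probability measure unless we say otherwise.

Let $(\Xi_j)_{j\in J}$ be a finite family in a finite-dimensional normed space $\mathcal B$. A \emph{system} $\Sigma$ on a compact abelian group $\GG$ is a finite family $(w_i,\chi_i,j_i)_{i\in I}$, where $w_i>0$, $\chi_i$ is a character of $\GG$, and $j_i\in J$. Repetitions are allowed. We put
\[
\|\Sigma\|=\sup_{|a|=1}\Big\|\sum_ia_iw_i\chi_i\Big\|_{L^r(\GG)},\qquad
\|\Sigma\|_\Xi=\sup_{|a|=1}\Big\|\sum_ia_iw_i\chi_i\,\Xi_{j_i}\Big\|_{L^r(\GG;\mathcal B)}.
\]
These are discrete models for $C_\sigma$ and $C_W$ when $q=2$. The following proposition says that weighted characters can separate the two norms as well as any random variables can.

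\begin{prop}\label{prop:universal}
Let $(h_j)_{j\in J}$ be complex random variables on a finite probability space, such that $\|\sum\beta_jh_j\|_{L^r}\le|\beta|$ for all $\beta\in\ell^2(J)$. Then there is a system $\Sigma$ on $\T$ with $\|\Sigma\|=1$ and
\[
\|\Sigma\|_\Xi\ge c_r\sup_{|\beta|=1}\Big\|\sum_j\beta_jh_j\Xi_j\Big\|_{L^r(\mathcal B)},
\]
where $c_r>0$ depends only on $r$.
\end{prop}

The plan is as follows. After rounding, the $h_j$ become the restrictions of characters of $\mathbb F_3^M$ to the standard basis $\{\be_1,\dots,\be_M\}$. We multiply these characters by many copies of an auxiliary system. The copies cost almost nothing on the standard basis. However, they force an extremizer to concentrate on a set on which each subset sum of the coordinates omits a value. Such a set is essentially a copy of the standard basis.

\subsection{Three lemmas}
The first lemma is a stable form of the usual tensorization by Minkowski's inequality \cite{Beckner}.

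\begin{lemma}\label{lem:stable}
Let $E$ and $H$ be finite-dimensional Hilbert spaces, and let $U:H\to L^r(\Omega)$ have norm at most $1$. For a unit vector $a\in E\otimes H$, regard $F=(I\otimes U)a$ as a function from $\Omega$ to $E$, and put $F^\circ=F/|F|$. Then $\int|F|^r\le1$, and there is a unit vector $v\in E$ with
\[
\int|F|^r\big(1-|\langle F^\circ,v\rangle|^2\big)\le C\Big(1-\int|F|^r\Big),
\]
where $C$ depends only on $r$ and $\dim E$.
\end{lemma}

\begin{proof}
We may assume that $m=(\int|F|^r)^{2/r}>0$. Take expectations with respect to the probability density $m^{-r/2}|F|^r$. Let $\Pi$ be the orthogonal projection onto $\CC F^\circ$. Given an orthonormal basis $(b_k)$ of $E$, write $a=\sum b_k\otimes a_k$ and $g_k=\langle\Pi b_k,b_k\rangle$. Then $\sum g_k=1$ and
\[
m\sum_k(\Ex g_k^{r/2})^{2/r}=\sum_k\|Ua_k\|_{L^r}^2\le1.
\]
Let $t=\min\{r/2,2\}$. On $(0,1]$ the function $x^t$ has first derivative at most $t$ and second derivative at least $t(t-1)$. Hence
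\[
(\Ex g_k^{r/2})^{2/r}\ge(\Ex g_k^t)^{1/t}\ge\Ex g_k+\tfrac{t-1}2\operatorname{Var}g_k.
\]
It follows that $m\le1$ and $\frac{t-1}2m\sum_k\operatorname{Var}g_k\le1-m$.

Now average over all orthonormal bases. For Hermitian $A$, the mean of $\langle Ab,b\rangle^2$ over unit vectors $b$ is comparable to $\tr A^2$, with constants depending on $\dim E$. So $m\,\Ex\tr(\Pi-\Ex\Pi)^2\le C(1-m)$. If $v$ is a unit eigenvector for the largest eigenvalue of $\Ex\Pi$, then
\[
\Ex\tr(\Pi-\Ex\Pi)^2=1-\tr(\Ex\Pi)^2\ge1-\Ex\langle\Pi v,v\rangle=\Ex\big(1-|\langle F^\circ,v\rangle|^2\big).
\]
The lemma follows because $m^{r/2}\le m$.
\end{proof}

The second lemma constructs the auxiliary system. Of three modulations of a vector, two can be almost extremal, but not all three. This is the only place where we use that $r$ is not even.

\begin{lemma}\label{lem:aux}
Let $E=\CC^8$ and $\kappa>0$. There are a compact abelian group $Y$, a linear map $\cT:E\to L^r(Y)$ of norm $1$ which sends each standard basis vector to a positive multiple of a character, a diagonal matrix $D$ with $D^3=I$, and a number $\eta\in(0,1]$, such that the deficit $\df(v)=|v|^2-\|\cT v\|_{L^r}^2$ satisfies:
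\begin{enumerate}[i)]
\item $\max\{\df(v),\df(Dv),\df(D^2v)\}\ge\eta$ for every unit vector $v$.
\item $\max\{\df(v_0),\df(Dv_0)\}\le\kappa\eta$ for some unit vector $v_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: two frequencies.} For $\lambda\ge1$ and $s\in[0,\infty]$, let
\[
\varphi_\lambda(s)=\frac{\|1+se(\cdot)\|_{L^r(\T)}^2}{1+\lambda s^2}.
\]
Let $1<\lambda<r/2$. The numerator is $1+\frac r2s^2+O(s^4)$ near $0$, so $\max\varphi_\lambda>1$. Thus neither $0$ nor $\infty$ is a maximizer. The function $\varphi_1$ is $C^1$ and invariant under $s\mapsto1/s$, and $\varphi_\lambda/\varphi_1$ has negative derivative on $(0,\infty)$. So $\varphi_\lambda(s)<\varphi_\lambda(1/s)$ for $s>1$, and $\varphi_\lambda'(1)<0$. All maximizers therefore lie in $(0,1)$.

If $\lambda<\lambda'$, then $\varphi_{\lambda'}/\varphi_\lambda$ is strictly decreasing, so no maximizer for $\lambda'$ exceeds a maximizer for $\lambda$. Hence the maximizer is unique for all but countably many $\lambda$. Fix such a $\lambda$, with maximizer $\alpha\in(0,1)$. Let $\cT_0:\CC^2\to L^r(\T)$ be the positive multiple of $(a_0,a_1)\mapsto a_0+\lambda^{-1/2}a_1e(\cdot)$ which has norm $1$.

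For a unit vector $v\in E=(\CC^2)^{\otimes3}$, put $f_v=\cT_0^{\otimes3}v$ and $\Phi(v)=\int_{\T^3}|f_v|^r$. By Lemma \ref{lem:stable}, $\Phi\le1$. If $\int|F|^r=1$ in that lemma, then $F$ takes values in a line, which forces $a$ to be an elementary tensor. Applying this twice, we see that the set $O=\{\Phi=1\}$ consists of the unimodular multiples of the vectors $o_\tau$, $\tau\in\T^3$, given by
\[
f_{o_\tau}(t)=\mathrm{const}\cdot\prod_{l=1}^3\big(1+\alpha e(t_l+\tau_l)\big).
\]
These functions have no zeros, so $\Phi$ is real analytic near $O$. By \L ojasiewicz's inequality \cite[Sec.~6]{BM}, the modulus of a real analytic function locally dominates a power of the distance to its zero set. Thus there are $c_0>0$ and $\nu\ge3$ such that
\begin{equation}\label{eq:loj}
\Phi(v)\le1-c_0\operatorname{dist}(v,O)^\nu
\end{equation}
for all unit vectors $v$ near $O$.

\emph{Step 2: a negative Fourier coefficient.} Let $c(n)=c(-n)$ be the Fourier coefficients of $|1+\alpha e(\cdot)|^r$, normalized so that $c(0)=1$. For $n\ge0$, $c(n)$ is a fixed positive multiple of
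\[
\sum_{j\ge0}\binom{r/2}j\binom{r/2}{j+n}\alpha^{2j+n}=\binom{r/2}n\alpha^n\big((1-\alpha^2)^{r/2}+o(1)\big),\qquad n\to\infty.
\]
Here $\binom{r/2}n\ne0$ because $r/2$ is not an integer. The asymptotic formula follows by dominated convergence, since the ratio $(r/2-n)/(n+1)$ of consecutive binomial coefficients lies in $(-1,0)$ for $n>r/2$ and tends to $-1$. Also $c(1)>0$, since $|1+\alpha e(t)|^r$ is an increasing function of $\cos2\pi t$. For large $L$ we therefore have
\[
\eta_L:=-c(1)c(L)c(L+1)>0,\qquad \eta_L^{1/L}\to\alpha^2.
\]

\emph{Step 3: passing to a subgroup.} Let $L\to\infty$ through integers congruent to $2$ modulo $3$, and put
\[
n_1=(L,1,-L-1),\qquad n_2=(-L-1,L,1),\qquad n_3=(1,-L-1,L).
\]
These vectors have equal length and sum to zero. They generate a hexagonal lattice $\Lambda$, whose non-zero vectors other than $\pm n_i$ have length at least $\sqrt3|n_1|$. The coordinates of each $n\in\Lambda$ sum to zero, so
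\begin{equation}\label{eq:lattice}
\|n\|_{\ell^1}\ge\sqrt2\,|n|\ge2L\,|n|/|n_1|.
\end{equation}
Let $Y\subset\T^3$ be the annihilator of $\Lambda$, and put $\Phi_L(v)=\int_Y|f_v|^r$. The Haar measure of $Y$ converges weakly to that of $\T^3$. Hence $\Phi_L\to\Phi$ uniformly on the unit sphere.

Let $\nu'=\nu/(\nu-1)\le3/2$, and choose $\alpha_1\in(\alpha,1)$ with $\alpha_1^{\nu'}<\alpha$. As a polynomial in the variables $\zeta_l=e(t_l)$, the function $f_{o_\tau}$ has no zeros on the closed polydisc of radius $1/\alpha_1$. So there is $\delta_0>0$ with the following property. If $\delta=|v-o_\tau|<\delta_0$, then \eqref{eq:loj} holds, and $f_v^{r/2}$ has a holomorphic branch on this polydisc which differs from $f_{o_\tau}^{r/2}$ by $O(\delta)$. Then $|f_v|^r$ extends holomorphically to $\alpha_1\le|\zeta_l|\le1/\alpha_1$, and Cauchy's estimates give
\[
\big|\widehat{|f_{o_\tau}|^r}(n)\big|\le C\alpha_1^{\|n\|_{\ell^1}},\qquad
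\big|\widehat{|f_v|^r}(n)-\widehat{|f_{o_\tau}|^r}(n)\big|\le C\delta\alpha_1^{\|n\|_{\ell^1}}.
\]
Now $\Phi_L(v)=\sum_{n\in\Lambda}\widehat{|f_v|^r}(n)$. By \eqref{eq:lattice},
\begin{equation}\label{eq:potential}
\Phi_L(o_\tau)=1+\eta_L\Theta(\tau)+O(\alpha_1^{3L}),\qquad \Theta(\tau)=-2\sum_{i=1}^3\cos(2\pi n_i\cdot\tau).
\end{equation}
If $o_\tau$ is a point of $O$ nearest to $v$, then \eqref{eq:loj} and \eqref{eq:lattice} also give
\begin{equation}\label{eq:perturb}
\Phi_L(v)-\Phi_L(o_\tau)\le-c_0\delta^\nu+C\delta\alpha_1^{2L}\le C'\alpha_1^{2L\nu'}.
\end{equation}
By the choice of $\alpha_1$, both error terms are $o(\eta_L)$, uniformly in $v$ and $\tau$. Since $\Phi_L$ is invariant under unimodular factors, this covers all $v$ within distance $\delta_0$ of $O$. The remaining unit vectors satisfy $\Phi_L(v)\le1$ for large $L$.

\emph{Step 4: conclusion.} Let $\theta=(0,\frac13,\frac23)$, and define $D$ by $f_{Dv}=f_v(\cdot+\theta)$. Then $D$ is diagonal, $D^3=I$ and $Do_\tau=o_{\tau+\theta}$. We have $n_i\cdot\theta\equiv\frac13$ modulo $1$ for each $i$. Consequently
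\begin{gather*}
\Theta(\tau)=3-|1+e(n_1\cdot\tau)+e(-n_2\cdot\tau)|^2\le3=\Theta(\theta)=\Theta(2\theta),\\
\Theta(\tau)+\Theta(\tau+\theta)+\Theta(\tau+2\theta)=0.
\end{gather*}
By \eqref{eq:potential} and \eqref{eq:perturb}, each of $\max\Phi_L$, $\Phi_L(o_\theta)$ and $\Phi_L(Do_\theta)$ equals $1+3\eta_L+o(\eta_L)$. On the other hand, $\min_l\Phi_L(D^lv)\le1+o(\eta_L)$, uniformly in $v$. Put $\cT v=(\max\Phi_L)^{-1/r}f_v|_Y$ and $v_0=o_\theta$. The left side of i) is at least $(6/r-o(1))\eta_L$, and the left side of ii) is $o(\eta_L)$. It remains to take $L$ large and $\eta=\eta_L/r$.
\end{proof}

The third lemma is combinatorial. For $x\in\mathbb F_3^M$ and $S\subset\{1,\dots,M\}$, write $x(S)=\sum_{i\in S}x_i$.

\begin{lemma}\label{lem:comb}
Let $Z\subset\mathbb F_3^M$. Suppose that, for every $S$, the function $x(S)$ takes at most two values on $Z$. Then either $Z$ has at most two points, or $Z$ lies in a translate of $\{0,\be_1,\dots,\be_M\}$ or of $\{0,-\be_1,\dots,-\be_M\}$.
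\end{lemma}

\begin{proof}
After a translation, every coordinate takes values in $\{0,1\}$ on $Z$, and the constant coordinates vanish. Discard the constant coordinates, and put $Z_i=\{x\in Z:x_i=1\}$. For $i\ne j$ the sum $x_i+x_j$ omits a value. Hence $Z_i=Z_j$, or $Z_i\cap Z_j=\emptyset$, or $Z_i\cup Z_j=Z$.

Suppose that $Z_i=Z_j$ for some $i\ne j$. For every other $k$, both $x_k+x_i$ and $x_k+x_i+x_j=x_k-x_i$ omit a value. On any three points of $\{0,1\}^2$, either the sum or the difference of the coordinates takes all three values. So $(x_i,x_k)$ takes only two values, and $x_i$ determines $x_k$. Thus $Z$ has two points.

Now let the $Z_i$ be distinct. Suppose that $Z_i\cap Z_j=\emptyset$, and let $k$ be a third index. If $Z_k\cup Z_i=Z$, then $Z_k\supset Z_j$. So $Z_k$ meets $Z_j$, and $Z_k=Z_k\cup Z_j=Z$, which is impossible. Hence $Z_k$ is disjoint from $Z_i$, and likewise from $Z_j$. Repeating the argument shows that all the sets are pairwise disjoint, so $Z\subset\{0,\be_1,\dots,\be_M\}$. If no two of the sets are disjoint, then their complements are pairwise disjoint. Each point of $Z$ then has at most one zero coordinate, which is the last alternative.
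\end{proof}

\subsection{Imitating random variables by characters}

\begin{proof}[Proof of Proposition \ref{prop:universal}]
Denote the supremum in the statement by $\mathcal H$. Since the weights can be rescaled, it suffices to find a system on $\T$ with $\|\Sigma\|_\Xi\gtrsim\mathcal H\|\Sigma\|$. In this proof, implied constants depend only on $r$.

\emph{Step 1: rounding.} Choose an integer $K$ with $K^{-1/2}|h_j|\le1/2$ for all $j$. The disc of radius $1/2$ lies in the convex hull of the cube roots of unity. So there are random cube roots of unity $h_{j,l}$, $1\le l\le K$, which, conditionally on $(h_j)$, are independent with means $K^{-1/2}h_j$. Applying Hoeffding's inequality conditionally, we get
\[
\Big\|\sum_{j,l}\beta_{j,l}h_{j,l}\Big\|_{L^r}\lesssim|\beta|+\Big\|\sum_j\Big(K^{-1/2}\sum_l\beta_{j,l}\Big)h_j\Big\|_{L^r}\le2|\beta|.
\]
Put $\Xi_{j,l}=\Xi_j$. Jensen's inequality, with $\beta_{j,l}=K^{-1/2}\beta_j$, shows that the supremum for the new family is at least $\mathcal H$.

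Next, replace each atom of the probability space by a large number of equally likely copies. This can be done so that the probability of each atom changes by a factor of at most $2$. After renaming the index set, we may therefore assume the following. The probability space is $\{1,\dots,M\}$ with the uniform measure, $M\ge(\#J)^{r/2}$, the values of the $h_j$ are cube roots of unity, and $\|\sum\beta_jh_j\|_{L^r}\lesssim|\beta|$.

\emph{Step 2: the system.} Let $\psi_j$ be the character of $\mathbb F_3^M$ with $\psi_j(\be_i)=h_j(i)$. Give each point of $\mathbb F_3^M$ the mass $1/M$; the normalization of Haar measure does not affect $\|\Sigma\|_\Xi/\|\Sigma\|$. Define $U_0:\ell^2(J)\to L^r(\mathbb F_3^M)$ by $U_0\beta=\sum\beta_j\psi_j$. We have $\psi_j(x\pm\be_i)=\psi_j(x)h_j(i)^{\pm1}$, and a single point contributes at most $|\beta|^r$ to $\int|U_0\beta|^r$. Hence
\begin{equation}\label{eq:goodZ}
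\|1_ZU_0\|\lesssim1\quad\text{for every set $Z$ as in Lemma \ref{lem:comb}.}
\end{equation}

Put $V_0=\|U_0\|\ge1$. Let $b$ be a large number, to be chosen in terms of $r$, $M$ and $V_0$. Apply Lemma \ref{lem:aux} with $\kappa=2^{-M-1}/(b+1)$, and let $n_0=\lceil b/\eta\rceil$. For a finite list $S_1,\dots,S_m$ of subsets of $\{1,\dots,M\}$, define $U:\ell^2(J)\otimes E^{\otimes m}\to L^r(\mathbb F_3^M\times Y^m)$ by
\[
U(\beta\otimes v_1\otimes\dots\otimes v_m)(x,y)=U_0\beta(x)\prod_{l=1}^m\big(\cT D^{x(S_l)}v_l\big)(y_l).
\]
Each standard basis vector is sent to a positive multiple of a character and carries a label $j\in J$. So $U$ defines a system. By the first assertion of Lemma \ref{lem:stable}, lengthening the list does not increase $\|1_Z(x)U\|$, for any $Z\subset\mathbb F_3^M$.

Let $U_n$ be the map, and $\Sigma_n$ the system, for the list in which every subset occurs $n$ times. Then $V_n=\|U_n\|=\|\Sigma_n\|$ is non-increasing. If $x=\be_i$, then $x(S)\in\{0,1\}$ for every $S$. Take every $v_l$ equal to $v_0$, and let $n\le n_0$. By Lemma \ref{lem:aux} ii), the product over $l$ has norm at least $(1-\kappa\eta)^{2^Mn_0}\ge1/2$ in $L^r(Y^m)$ at each such $x$. Therefore
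\begin{equation}\label{eq:lowerV}
V_n\ge\tfrac12,\qquad \|\Sigma_n\|_\Xi\ge\tfrac12\mathcal H\qquad(n\le n_0).
\end{equation}

\emph{Step 3: concentration.} By \eqref{eq:lowerV} and the pigeonhole principle, there is $1\le n\le n_0$ such that
\[
\varepsilon:=1-(V_n/V_{n-1})^r\le\frac{r\log(2V_0)}{n_0}\le\frac{r\log(2V_0)}{b}\,\eta.
\]
We claim that $V_n\lesssim1$. Let $a$ be a unit vector with $\|U_na\|_{L^r}=V_n$, and put $f=U_na/V_{n-1}$. Then $\int|f|^r=1-\varepsilon$.

Fix $S$, and let $U'$ be the map obtained by deleting one occurrence of $S$ from the list. Then $\|U'\|\le V_{n-1}$. Let $F=(I\otimes U')a/V_{n-1}$, where $I$ acts on the deleted factor. Then $f=\cT D^{x(S)}F$. For a unit vector $v$ we have $\|\cT v\|_{L^r}^r\le1-\df(v)$, so
\[
\Big(1-\int|F|^r\Big)+\int|F|^r\,\df(D^{x(S)}F^\circ)\le\varepsilon.
\]
Both terms are non-negative. Lemma \ref{lem:stable} gives a unit vector $v\in E$ with
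\[
\int|F|^r\big(1-|\langle F^\circ,v\rangle|^2\big)\lesssim\varepsilon.
\]
By Lemma \ref{lem:aux} i), there is $l_S\in\mathbb F_3$ with $\df(D^{l_S}v)\ge\eta$.

The deficit is non-negative and $\|\cT\cdot\|^2_{L^r}$ is convex. Thus, for all $v',v''\in E$,
\[
\df(v'+v'')\le\df(v'+v'')+\df(v'-v'')\le2\df(v')+2|v''|^2.
\]
Comparing $F^\circ$ with the nearest unimodular multiple of $v$, we obtain the pointwise bound
\[
\eta\le2\df(D^{l_S}F^\circ)+4\big(1-|\langle F^\circ,v\rangle|^2\big).
\]
Multiply by $|F|^r$ and integrate over the set where $x(S)=l_S$. This gives
\[
\int_{x(S)=l_S}|f|^r\le\int_{x(S)=l_S}|F|^r\lesssim\frac\varepsilon\eta\le\frac{r\log(2V_0)}b.
\]
We choose $b$ so large that this bound forces $\varepsilon\le1/2$ and makes the sum of the left sides over all $2^M$ sets $S$ at most $1/4$. Then at least half of $\int|f|^r$ comes from
\[
Z=\{x: x(S)\ne l_S\text{ for every }S\}.
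\]
This set satisfies the hypothesis of Lemma \ref{lem:comb}. By \eqref{eq:goodZ},
\[
V_n^r\le2\|1_ZU_n\|^r\le2\|1_ZU_0\|^r\lesssim1.
\]
Together with \eqref{eq:lowerV}, this shows that $\Sigma=\Sigma_n$ satisfies $\|\Sigma\|_\Xi\gtrsim\mathcal H\|\Sigma\|$.

\emph{Step 4: passing to the circle.} Write $\Sigma=(w_i,\chi_i,j_i)_{i\in I}$. Replace its group $\GG$ by the image under $(\chi_i)_{i\in I}$. Then $\GG$ is a closed subgroup of $\T^I$, and the $\chi_i$ are the coordinate characters. The quotient $\T^I/\GG$ is a torus. Fix coordinates on it, and let $\mathcal P_L$ be the trigonometric polynomials of degree at most $L$ in each coordinate. We regard them as functions on $\T^I$. Let $\Gamma_L$ be the maximum of $\|g\|_{L^r}/\|g\|_{L^2}$ on $\mathcal P_L$. Let $\Sigma^L$ be the system $(w_i,\chi_i\chi,j_i)$ on $\T^I$, where $\chi$ runs over the characters in $\mathcal P_L$.

For $g_i\in\mathcal P_L$, integration over the cosets of $\GG$ and Minkowski's inequality give
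\[
\Big\|\sum_iw_i\chi_ig_i\Big\|_{L^r}\le\|\Sigma\|\,\Big\|\Big(\sum_i|g_i|^2\Big)^{1/2}\Big\|_{L^r}\le\Gamma_L\|\Sigma\|\Big(\sum_i\|g_i\|_{L^2}^2\Big)^{1/2}.
\]
Thus $\|\Sigma^L\|\le\Gamma_L\|\Sigma\|$.

For a lower bound, let the unit vector $a$ attain $\|\Sigma\|_\Xi$, and let $\varsigma:\T^I/\GG\to\T^I$ be a Borel section. The map $t\mapsto t-\varsigma(t+\GG)$ carries the Haar measure of $\T^I$ to that of $\GG$. Let $\theta_i\in\mathcal P_{L_0}$ be Fej\'er means of $\overline{\chi_i\circ\varsigma}$. Then $|\theta_i|\le1$, and for large $L_0$ the function $H=\sum a_iw_i\chi_i\theta_i\Xi_{j_i}$ has norm at least $\frac12\|\Sigma\|_\Xi$ in $L^r(\T^I;\mathcal B)$. By averaging over the translates of an extremizer for $\Gamma_L$, we find $g\in\mathcal P_L$ with $\|g\|_{L^2}=1$ and $\|gH\|_{L^r}\ge\Gamma_L\|H\|_{L^r}$. Since $\sum\|a_i\theta_ig\|_{L^2}^2\le1$, we get
\[
\|\Sigma^{L+L_0}\|_\Xi\ge\tfrac12\Gamma_L\|\Sigma\|_\Xi.
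\]
The sequence $\Gamma_L\ge1$ grows at most polynomially, so $\Gamma_{L+L_0}\le2\Gamma_L$ for some $L$. For this $L$, passing from $\Sigma$ to $\Sigma^{L+L_0}$ reduces the ratio of the two norms by a factor of at most $4$.

Finally, compose the characters with the homomorphism $t\mapsto(t,mt,m^2t,\dots)$ from $\T$ to $\T^I$. As $m\to\infty$, the image of Haar measure converges weakly to the Haar measure of $\T^I$. So both norms converge, and a large $m$ gives the required system on $\T$.
\end{proof}

\subsection{From systems to measures}

\begin{proof}[Proof of Theorem \ref{thm:sharp} c)]
Theorem \ref{thm:main} gives $1\lesssim\mathbf A(R)\lesssim R^{d-2d/r}$. For the lower bound it suffices to take $R$ an even integer and to construct a measure supported in a ball of radius $O(R)$. We first treat $q=2$.

\emph{Step 1: a random model.} Let $\mathcal V\subset L^2(\R^d)$ be the span of the $R^{2d}$ orthonormal functions
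\[
b_m=R^{d/2}1_{(m+[0,1)^d)/R},\qquad m\in\{0,\dots,R^2-1\}^d.
\]
Let $\Pi$ be the orthogonal projection onto $\mathcal V$, and let $\mathcal B$ be the space of operators on $\mathcal V$ with the operator norm. The map $\Xi(z)=\Pi\rho(z)\Pi$ is continuous from $\Rdd$ to $\mathcal B$.

The spaces $\rho(\omega)\mathcal V$, $\omega\in R\Z^{2d}$, are mutually orthogonal. Indeed, different translations give disjoint supports, and a non-trivial modulation from $R\Z^d$ has mean zero on each cube of side $1/R$. Hence every bounded operator $X$ satisfies
\begin{equation}\label{eq:pinch}
\|X\|_{\cS^r}^r\ge\sum_{\omega\in R\Z^{2d}}\|\Pi\rho(\omega)^*X\rho(\omega)\Pi\|_{\mathcal B}^r.
\end{equation}

Let $J=R^{-1}\{0,\dots,R^2/2-1\}^{2d}$ and $\Xi_j=\Xi(j)$. For $j=(k,l)/R$, a direct computation gives
\[
\langle\Xi_jb_m,b_{m'}\rangle=c_j\,\delta_{m',m+k}\,e(l\cdot m'/R^2),\qquad(2/\pi)^d\le|c_j|\le1.
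\]
By the orthogonality of the characters of $(\Z/R^2\Z)^d$,
\[
\Big\|\sum_j\beta_j\Xi_j\Big\|_{\cS^2}\le R^d|\beta|,\qquad\text{and}\qquad\|\Xi_j\|_{\cS^2}\gtrsim R^d.
\]
Let $\varphi$ and $\psi$ be independent random vectors of the form $\sum\pm b_m$, with independent uniform signs. Put $h_j=R^{-d}\overline{\langle\Xi_j\varphi,\psi\rangle}$. Khintchine's inequality, applied in $\varphi$ and in $\psi$, gives $\|\sum\beta_jh_j\|_{L^r}\lesssim|\beta|$. Moreover $\Ex|h_j|^2\gtrsim1$. Testing on $\varphi$ and $\psi$, which have norm $R^d$, we get
\[
\Ex\Big\|\sum_jh_j\Xi_j\Big\|_{\mathcal B}\ge R^{-d}\sum_j\Ex|h_j|^2\gtrsim R^{-d}\,\#J\simeq R^d(\#J)^{1/2}.
\]
Proposition \ref{prop:universal} now provides a system $(w_i,\chi_i,j_i)_{i\in I}$ on $\T$, with $\chi_i(t)=e(k_it)$, such that $\|\Sigma\|=1$ and $\|\Sigma\|_\Xi\gtrsim R^d$. Let the unit vector $a$ attain the second norm.

\emph{Step 2: the measure.} For a large integer $K$, put $z_i=j_i-\frac{k_i}{KR}(\be_1,0)\in\R^d\times\R^d$. Then
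\begin{equation}\label{eq:phase}
e(-\sigma(\omega,z_i))=\chi_i(m_1'/K)\qquad\text{for }\omega=R(m,m')\in R\Z^{2d}.
\end{equation}
By the convergence of Riemann sums and the continuity of $\Xi$, we can fix $K$ so that $|z_i-j_i|\le1$ and, for all $\beta\in\ell^2(I)$,
\begin{equation}\label{eq:riemann}
\frac1K\sum_{l=1}^K\Big|\sum_i\beta_iw_i\chi_i(l/K)\Big|^r\le2|\beta|^r,\qquad
\frac1K\sum_{l=1}^K\Big\|\sum_ia_iw_i\chi_i(l/K)\Xi(z_i)\Big\|_{\mathcal B}^r\gtrsim R^{dr}.
\end{equation}
For $0<\delta<1$ define $\mu_\delta$ by
\[
\int\Psi\,d\mu_\delta=\sum_iw_i^2\int_{Q_0}\Psi(z_i+\delta y)\,dy.
\]
This measure has bounded density and is supported in a ball of radius $O(R)$. So both of its constants are finite and positive. By duality, $C_\sigma(\mu_\delta)$ and $C_W(\mu_\delta)$ are the norms of the maps which send $(g_i)\in\ell^2(I;L^2(Q_0))$ to
\[
f(\zeta)=\sum_iw_ie(-\sigma(\zeta,z_i))\Fs g_i(\delta\zeta)\in L^r
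\quad\text{and}\quad
X=\sum_iw_i\int_{Q_0}g_i(y)\rho(z_i+\delta y)\,dy\in\cS^r.
\]
We now let $\delta\to0$ with everything else fixed.

\emph{Step 3: the classical constant.} Let $\sum\|g_i\|_{L^2}^2=1$ and $\omega_0=R(0,\be_1)$. By the Hausdorff-Young inequality, $\|\Fs g_i\|_{L^r}\le\|g_i\|_{L^2}$ and $\|\nabla\Fs g_i\|_{L^r}\lesssim1$. We have
\[
\delta^{2d/r}\|f\|_{L^r}=\Big(\int\frac1K\sum_{l=1}^K|f(\delta^{-1}\zeta+l\omega_0)|^r\,d\zeta\Big)^{1/r}.
\]
Replacing $\Fs g_i(\zeta+\delta l\omega_0)$ by $\Fs g_i(\zeta)$ changes the right side by $o(1)$, uniformly in $(g_i)$. After this replacement, \eqref{eq:phase} and \eqref{eq:riemann} bound it by $2\|(\sum|\Fs g_i|^2)^{1/2}\|_{L^r}\le2$. Thus $C_\sigma(\mu_\delta)\le3\delta^{-2d/r}$ for small $\delta$.

\emph{Step 4: the operator constant.} Take $g_i=a_i1_{Q_0}$. By \eqref{eq:ccr}, \eqref{eq:phase} and the continuity of $\Xi$,
\[
\Pi\rho(\omega)^*X\rho(\omega)\Pi=\Fs1_{Q_0}(\delta\omega)\sum_ia_iw_i\chi_i(m_1'/K)\Xi(z_i)+o(1),
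\]
uniformly in $\omega=R(m,m')$. We have $|\Fs1_{Q_0}|\ge1/2$ on a fixed cube about the origin. For small $\delta$, each residue class of $m_1'$ modulo $K$ contains $\gtrsim K^{-1}(\delta R)^{-2d}$ points $\omega$ with $\delta\omega$ in this cube. By \eqref{eq:pinch} and \eqref{eq:riemann},
\[
C_W(\mu_\delta)\ge\|X\|_{\cS^r}\gtrsim(\delta R)^{-2d/r}R^d\gtrsim R^{d-2d/r}C_\sigma(\mu_\delta).
\]
This proves the case $q=2$.

\emph{Step 5: $q<2$.} Let $\mu=\mu_\delta$, and keep the notation $C_\sigma(\mu),C_W(\mu)$ for its $L^2(\mu)$ constants. Choose $T\in\cS^1$ with $\|T\|_{\cS^p}=1$ and $c:=\|\Fw T\|_{L^2(\mu)}\ge C_W(\mu)/2$. Put $d\mu'=|c^{-1}\Fw T|^{2-q}d\mu$. Then $\|\Fw T\|_{L^q(\mu')}=c$. By H\"older's inequality,
\[
\|\Fs F\|_{L^q(\mu')}\le\|\Fs F\|_{L^2(\mu)}\le C_\sigma(\mu)\|F\|_{L^p}.
\]
So the ratio for $\mu'$ and $q$ is at least half the ratio for $\mu$ and $2$.
\end{proof}

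Corollary \ref{cor:parity} follows from Theorem \ref{thm:sharp} b) and c), together with Lemma \ref{lem:glue}.

\section{Weyl quantization of band-limited symbols}\label{sec:weyl}

As in \cite{Liu,Muller}, we interpolate between endpoint bounds for a smooth cutoff. The improvement comes from having the exact order at both endpoints. Let $\phi\in C_c^\infty(B(0,2))$ be real, even and equal to $1$ near the closed unit ball. Put $\phi_R=\phi(\cdot/R)$ and $A_R=\rho(\phi_R)$.

\begin{lemma}\label{lem:endpoints}
For $R\ge1$ we have $\|A_R\|_{\cS^1}\lesssim R^{2d}$, and $\|a\star A_R\|_{\cS^\infty}\lesssim R^d\|a\|_{L^\infty}$ for all $a\in L^\infty(\Rdd)$.
\end{lemma}

\begin{proof}
By \eqref{eq:kernel}, the kernel of $A_R$ has the form $R^d\Psi((t-y)/R,R(t+y))$ with $\Psi$ a Schwartz function. Multiplication by $t_l/R$ and the derivative $R^{-1}\partial_{t_l}$ preserve this form, with Schwartz bounds uniform in $R$. So $H=1+R^{-2}(|t|^2-\Delta)$ satisfies $\|H^dA_R\|_{\cS^2}\lesssim R^d$. From the eigenvalues of the Hermite operator,
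\[
\|H^{-d}\|_{\cS^2}^2=\sum_{n\in\mathbb N_0^d}\big(1+R^{-2}(2\|n\|_{\ell^1}+d)\big)^{-2d}\lesssim R^{2d}.
\]
H\"older's inequality gives the first bound.

For the second, let $\|a\|_{L^\infty}=1$. Then $a\star A_R=L_b$, where $b=a*\Fs\phi_R$ and $\|b\|_{L^\infty}\lesssim1$. Let $g_0(t)=2^{d/4}e^{-\pi|t|^2}$ and $g_z=\rho(z)g_0$. By Moyal's identity, it suffices to bound the operator on $L^2(\Rdd)$ with kernel $\mathcal K(w,z)=\langle L_bg_z,g_w\rangle$. The function $W(g_z,g_w)$ is a modulated translate of $W_0=2^de^{-2\pi|\cdot|^2}$, and
\begin{equation}\label{eq:gabor}
|\mathcal K(w,z)|=\big|\Fs\big(b\,W_0(\cdot-\tfrac{w+z}2)\big)(w-z)\big|.
\end{equation}

We also have $|\mathcal K(w,z)|\le\|W(g_z,g_w)*\Fs\phi_R\|_{L^1}$. This is the $L^1$-norm of the symplectic Fourier transform of $\phi_R\,e^{-\pi|\cdot-(z-w)|^2/2}$. If $|w-z|\ge4R$, the latter function has $H^{d+1}$-norm $O(e^{-c|w-z|^2})$, and so $\mathcal K(w,z)$ obeys the same bound. By Schur's test, this part of the kernel defines an operator of norm $O(1)$.

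Split the part with $|w-z|<4R$ into blocks, using a grid of cubes of side $R$ in each variable. Each cube occurs in $O(1)$ non-zero blocks. On one block, the midpoint $(w+z)/2$ ranges over a set of measure $R^{2d}$. By \eqref{eq:gabor} and Plancherel's theorem in the variable $w-z$, the block has Hilbert-Schmidt norm $O(R^d)$. The second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
By \eqref{eq:shift} we may centre the ball at the origin. Then $L_a=a\star A_R$ when $a\in L^p$, and $a=L_a\star A_R$ when $L_a\in\cS^p$, by \eqref{eq:conv}. By Lemma \ref{lem:endpoints}, \eqref{eq:young} and Plancherel's theorem, the map $F\mapsto F\star A_R$ from $L^p$ to $\cS^p$ has norm $O(R^{2d})$, $O(1)$ and $O(R^d)$ for $p=1$, $2$ and $\infty$, respectively. Since $A_R=A_R^*=PA_RP$, its adjoint is $T\mapsto T\star A_R$. This map from $\cS^p$ to $L^p$ therefore has norm $O(R^d)$, $O(1)$ and $O(R^{2d})$ for $p=1$, $2$ and $\infty$. Interpolation gives the four inequalities.

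For sharpness we use two symbols $a=\Fs u$, with $u$ supported in a ball of radius $O(R)$. In both cases $\|a\|_{L^2}=\|L_a\|_{\cS^2}\simeq R^d$, and the lower bounds follow from the upper bounds by the inequality $\|\cdot\|_2^2\le\|\cdot\|_p\|\cdot\|_{p'}$.

First let $u=\phi_R$. Then $\|a\|_{L^p}\simeq R^{2d/p'}$. Moreover $\|L_a\|_{\cS^1}\lesssim R^{2d}$ and $\|L_a\|_{\cS^\infty}\le2^d\|a\|_{L^1}\lesssim1$, so $\|L_a\|_{\cS^p}\simeq R^{2d/p}$. Thus
\[
\|L_a\|_{\cS^p}\simeq R^{2d(2/p-1)}\|a\|_{L^p},\qquad1\le p\le\infty,
\]
and the two bounds involving $2\vartheta$ are attained.

Next let $u(x,\xi)=\psi(x/R)\psi(\xi/R)e^{\pi ix\cdot\xi}$, where $0\ne\psi\in C_c^\infty(\R^d)$. By \eqref{eq:kernel}, the kernel of $L_a$ is $R^d\widehat\psi(-Rt)\psi((t-y)/R)$. Unitary dilations in $t$ and $y$ turn it into $R^d\widehat\psi(-t)\psi(R^{-2}t-y)$. This is $R^d$ times a family bounded in the Schwartz class. Hence $\|L_a\|_{\cS^1}\lesssim R^d$, and $\|L_a\|_{\cS^p}\simeq R^d$ for all $p$.

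The symplectic Fourier transform of $e^{\pi ix\cdot\xi}$ is $2^de(\mathcal Q(z,z))$, where $\mathcal Q$ is a non-degenerate real symmetric bilinear form. Writing $a$ as a convolution, we find
\[
|a(z)|=2^d\Big|\int e\big(-2\mathcal Q(z/R,w)+R^{-2}\mathcal Q(w,w)\big)\Fs(\psi\otimes\psi)(w)\,dw\Big|\lesssim(1+|z|/R)^{-2d-1}.
\]
Hence $\|a\|_{L^p}\simeq R^{2d/p}$, and
\[
\|L_a\|_{\cS^p}\simeq R^{d(1-2/p)}\|a\|_{L^p},\qquad1\le p\le\infty.
\]
So the remaining two bounds are attained as well.
\end{proof}

\end{document}
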